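# Persistent Tastes Identify Consumption Dependent Random Utility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dynamic random utility with consumption dependence, transitory shocks, and unobserved types that lie in an arbitrary space and change over time. Suppose that an agent's type changes with probability at most $\delta$ per period. We show that menu variation identifies the entire distribution of individual choice behavior, and its evolution, if and only if $\delta<1/2$. Below this threshold, consumption dependence and state dependence are fully separated, and a marginality condition is necessary and sufficient for the absence of consumption dependence. We also determine how much data identification takes. A panel of $T$ periods leaves an identified set of width $(\delta/(1-\delta))^T$, up to polynomial factors. The minimax rate of estimation from $N$ agents is $N^{-(1-2\delta)/(2-2\delta)}$, up to logarithmic factors.

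## 1 Introduction

People repeat their choices. One explanation is that consuming a good changes the taste for it. Another is that people differ in unobserved ways, and that these differences last. Following Frick, Iijima, and Strzalecki (2019), we call the first force consumption dependence and the second state dependence. Separating the two has been a central aim of dynamic discrete choice since Heckman (1978, 1981), whose "true state dependence" is our consumption dependence.

Turansick (2024) characterizes the data that these forces can generate when preferences are otherwise unrestricted. He also shows that the data do not determine the underlying model. The obstacle is that an agent faces one menu per period and may have new tastes by the next. We never see two of her rankings at the same moment, nor what she would have chosen after a different history. Even randomized consumption reveals only average effects. It does not tell us whether habit moves everyone a little or a few people a lot.

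In this paper, we show that one scalar restriction removes this obstacle. Each agent has an unobserved type, which determines a distribution over preferences as a function of her recent choices. Types lie in an arbitrary space, may respond to consumption, and may be correlated with unobserved initial conditions. We assume that in each period the type changes with probability at most $\delta$. The case $\delta=0$ is a nonparametric fixed effects model, and the case $\delta=1$ contains the model of Turansick (2024).

Our first result is that $\delta=1/2$ is the exact boundary of identification. Below it, the data determine the joint distribution of individual choice rules over time, along every consumption path. In particular, they determine the share of agents who are consumption dependent. At $\delta=1/2$, a population in which everyone is consumption dependent can look exactly like one in which nobody is. The threshold is an instance of a topological criterion that covers general arrival processes for taste shocks. For Poisson arrivals, the threshold is $\pi$ shocks per period.

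Our second set of results concerns testable content. Without persistence, consumption dependence can leave no trace in average behavior. With persistence, it is absent if and only if choice probabilities satisfy two-sided marginality. We also give linear axioms for the model in which consumption acts only through the type.

Our last results are quantitative. We find the exact exponential rate at which the identified set shrinks with the length of the panel, and the exact exponent of the minimax rate in the number of agents. A simple linear estimator attains this exponent using $O(\log^2N)$ periods. No design does better, even if it is adaptive and follows agents forever.

Section 2 sets up the model. Section 3 covers identification and axioms, and Section 4 covers finite data. Section 5 concludes and reviews related work. Proofs are in the appendix.

## 2 Model

### 2.1 Primitives

Let $X$ be a finite set of at least two alternatives. A menu is a nonempty subset of $X$. A **letter** is a pair $(x,A)$ with $A$ a menu and $x\in A$, and a **word** is a finite sequence of letters. We write $[x]=(x,\{x\})$ and call this a **forced** period.

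**Definition 1.** A **random joint choice rule** is a non-negative function $p$ on words which equals one on the empty word and satisfies $\sum_{x\in A}p(w(x,A))=p(w)$ for every word $w$ and menu $A$.

For $w=(x_1,A_1)\cdots(x_T,A_T)$, the number $p(w)$ is the frequency of choices $x_1,\dots,x_T$ when the menus are $A_1,\dots,A_T$. This is the primitive of Turansick (2024), with his marginality axiom built in and with no fixed horizon. We restrict the horizon in Section 4.

Let $\mathcal R$ be the polytope of static choice rules that are induced by a distribution over linear orders of $X$. Fix a lag length $L\ge0$. An **individual rule** is an element $c$ of $\mathcal C=\mathcal R^{X^L}$. Here $c(x,A\mid y)$ is the probability of choosing $x$ from $A$ when the last $L$ choices, oldest first, were $y=(y_1,\dots,y_L)$. Randomness in $c$ represents transitory shocks. A rule is **deterministic** if it assigns a single linear order to each $y$.

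### 2.2 Data Generating Process

**Definition 2.** A **model** consists of a measurable space $S$ of types, a distribution $\nu$ on $S\times X^L$, a measurable map $s\mapsto c_s\in\mathcal C$, and a Markov kernel $P_x$ on $S$ for each $x\in X$.

The first type $s_1$ and the unobserved pre-sample choices are drawn from $\nu$. In period $t$, the agent chooses $x_t$ according to $c_{s_t}$, given her menu and her last $L$ choices. Her next type is then drawn from $P_{x_t}(s_t,\cdot)$. Consumption can thus matter at once, through the lags in $c$, and durably, through the type. The first channel covers brand loyalty and switching costs. The second covers habit formation and learning from experience.

**Definition 3.** A model is **$\delta$-persistent** if there are Markov kernels $R_x$ such that
$$P_x=(1-\delta)I+\delta R_x\quad\text{for all }x\in X.$$

Shocks to the type arrive with probability $\delta$, as in Calvo (1983), and $R_x$ describes their effect. A shock may leave the type unchanged, so $\delta$ is only an upper bound on a hazard that can vary with type and consumption. The type can record the whole history of earlier shocks. Throughout, we write
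$$\rho=\frac{\delta}{1-\delta}.$$

**Definition 4.** For $\mathbf x=(x_1,\dots,x_{h-1})$, let $\Pi_{\mathbf x}$ be the law of $(c_{s_1},\dots,c_{s_h})$ when $x_1,\dots,x_{h-1}$ are forced. The family $(\Pi_{\mathbf x})$ is the **structure** of the model. A **parameter** is a number $\theta=\int\psi\,d\Pi_{\mathbf x}$, where $\psi$ is a polynomial. It is **distributional** if $h=1$ and $\psi$ is not affine on $\mathcal C$.

The structure describes the model without reference to the labels of types. For $L=1$, an example of a distributional parameter is the mean squared effect of consumption,
$$\mathbb E\big[(c_{s_1}(x,A\mid y)-c_{s_1}(x,A\mid y'))^2\big],\qquad |A|\ge2,\ y\ne y'.\tag{1}$$
When rules are deterministic, (1) is the share of agents for whom consuming $y$ rather than $y'$ decides whether $x$ is chosen from $A$.

## 3 Identification and Axiomatics

### 3.1 Identification

We start with an example of what can go wrong.

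**Example 1 (Loyalty and Variety Seeking).** Let $X=\{a,b\}$ and $L=1$. A loyal type prefers whatever she consumed last, and a variety seeking type prefers the other good. In one population, a fair coin picks one of these two types in every period. In a second population, a fair coin picks between a type who always prefers $a$ and a type who always prefers $b$. Both models are $1/2$-persistent. In both, every unforced choice is a fresh coin toss. Yet (1) equals one in the first population and zero in the second.

Any additional persistence rules out all such examples.

**Theorem 1.** *If $\delta<1/2$, any two $\delta$-persistent models that generate the same random joint choice rule have the same structure. If $\delta\ge1/2$, then for every distributional parameter there are two $\delta$-persistent models that generate the same rule and give the parameter different values.*

The two models may have different type spaces, and no rank or support condition is imposed. As a special case, take $L=0$ and let types be linear orders. Then $P$ is a transition function in the sense of Turansick (2024). Theorem 1 identifies the initial distribution of preferences, and the transition function at every preference that can be reached. Static data cannot identify even the former when $|X|\ge4$ (Fishburn, 1998).

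For intuition, suppose that we want the share of these agents who prefer both $a$ to $b$ and $a'$ to $b'$. Let $g_j$ be the frequency of choosing $a$ from $\{a,b\}$ and then, after $j$ forced periods of $a$, choosing $a'$ from $\{a',b'\}$. The two choices are separated by $j+1$ transitions, so the share we want is the unobservable term $g_{-1}$. When $\delta<1/2$, the inverse of $P_a$ is a limit of polynomials in $P_a$, with coefficients that depend only on $\delta$. This gives
$$g_{-1}=\frac1{1-\delta}\sum_{k\ge0}\ \sum_{j=0}^k\binom kj\Big(\frac{-1}{1-\delta}\Big)^jg_j .$$
By varying how long we wait, we recover what would be observed without waiting. Repeating this step, we can in effect present any number of menus to the same agent at the same moment, each after a history of our choosing.

#### 3.1.1 Other Arrival Processes

Suppose now that the number of shocks is i.i.d. across periods with generating function $\varphi(\xi)=\sum_j\varphi_j\xi^j$. A **$\varphi$-model** is one with $P_x=\varphi(R_x)$ for some Markov kernels $R_x$. Let $K_r=\{\varphi(\xi):|\xi|\le r\}\subset\mathbb C$. We say that a compact set **encloses zero** if zero is not in the unbounded component of its complement.

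**Theorem 2.** *If $K_1$ does not enclose zero, any two $\varphi$-models that generate the same rule have the same structure. If $K_r$ encloses zero for some $r<1$, no distributional parameter is identified in the class of $\varphi$-models.*

For $\delta$-persistence, $K_1$ is the disc with center $1-\delta$ and radius $\delta$, which explains the threshold $1/2$.

**Example 2 (Continuous Time).** Let types follow a jump process with intensity at most $\gamma$ per period, so that $\varphi(\xi)=e^{\gamma(\xi-1)}$. If $\gamma<\pi$, then $K_1$ misses $(-\infty,0]$ and the structure is identified. If $\gamma>\pi$, then $K_{\pi/\gamma}$ contains a circle around zero and identification fails. With $\gamma=3$, the structure is identified even though agents may change type in 95 percent of periods.

### 3.2 Consumption and State Dependence

The natural test for consumption dependence asks whether today's menu affects choice at other dates.

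**Axiom 1 (Two-Sided Marginality).** For all words $u$ and $v$, the sum $\sum_{x\in A}p(u(x,A)v)$ does not depend on $A$.

In general, this test is incomplete. Chambers, Masatlioglu, and Turansick (2024) exhibit a two period rule that satisfies it, has a non-negative Möbius inverse, and cannot be generated by state dependence alone. Persistence makes the test complete.

**Theorem 3.** *Let $p$ be generated by a $\delta$-persistent model with $\delta<1/2$. The following are equivalent.*

1. *$p$ satisfies two-sided marginality.*
2. *$p(u[x]v)=p(u[x']v)$ for all words $u,v$ and all $x,x'\in X$.*
3. *Each $\Pi_{\mathbf x}$ depends only on the length of $\mathbf x$, and is concentrated on rules that ignore lagged choices.*
4. *$p$ is generated by a $\delta$-persistent model with $L=0$ in which $P_x$ does not depend on $x$.*

Thus, if forced consumption has no effect on the population's joint choice frequencies, almost no individual's rule responds to her lagged choices.

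### 3.3 Characterization

We now characterize the model with $L=0$, in which consumption acts through the transition alone. Fix $0<\delta<1/2$. Extend $p$ linearly to formal sums of words, with concatenation as multiplication and the empty word as $1$. Define
$$r_x=\frac{[x]-(1-\delta)}{\delta},\qquad q_{x,A}=\sum_{A'\supseteq A}(-1)^{|A'\setminus A|}(x,A'),\qquad b_{x,A}=\frac{q_{x,A}}{1-\delta}\sum_{k\ge0}(-\rho\, r_x)^k .$$
In a model, $r_x$ acts as one shock following consumption of $x$. The term $q_{x,A}$ is the usual Möbius inverse, and $b_{x,A}$ is the Möbius inverse with the ensuing transition undone.

**Axiom 2 (Boundedness).** $|p(u)|\le1$ for every finite product $u$ of letters and terms $r_x$.

Call a finite product of terms $b_{x,A}$ and $r_x$ a **probe**. The empty product is allowed. Under boundedness, $p$ of a probe is an absolutely convergent series. The remaining axioms apply to all probes $u$ and $v$.

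**Axiom 3 (Complete Monotonicity).** $p(u)\ge0$.

**Axiom 4 (Adding Up).** $\sum_{x\in A}\sum_{A'\supseteq A}p(u\,b_{x,A'}\,v)=p(uv)$ for every menu $A$.

**Axiom 5 (Exchangeability).** $p(u\,b_{x,A}b_{x',A'}\,v)=p(u\,b_{x',A'}b_{x,A}\,v)$ for all letters $(x,A)$ and $(x',A')$.

Complete monotonicity is the counterpart of the Block–Marschak inequalities. The last two axioms say that, once the passage of time is undone, neither the presence nor the order of questions affects the answers to other questions.

**Theorem 4.** *A rule $p$ is generated by a $\delta$-persistent model with $L=0$ if and only if it satisfies Axioms 2–5. The kernels can be taken independent of consumption if and only if $p$ also satisfies two-sided marginality.*

These axioms are linear in $p$, but there are infinitely many of them. They do not give a finite horizon axiomatization of unrestricted state dependence.

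## 4 Finite Data

We now limit the number of periods, and then the number of agents. Fix $0<\delta<1/2$ and a parameter $\theta$ whose polynomial has degree $m\ge1$. Let $J=(L+1)m$. We use $C$ for positive constants that depend only on $\delta$, $L$, and $\theta$.

### 4.1 Panel Length

Let $W_T$ be the supremum of $|\theta(\mathcal M)-\theta(\mathcal M')|$ over pairs of $\delta$-persistent models that agree on all words of length at most $T$. This is the worst case width of the identified set.

**Theorem 5.** *For every parameter, $W_T\le C\,T^J\rho^T$. For every distributional parameter, $W_T\ge C^{-1}\rho^T$.*

No finite panel therefore guarantees point identification, but each added period shrinks the worst case by a factor of about $\rho$.

### 4.2 Sample Size

Suppose that the analyst samples $N$ independent agents and assigns their menus. She may follow agents for as long as she likes, and may adapt menus to all earlier observations. Define
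$$\mathrm{Risk}_N=\inf_{\text{design},\ \hat\theta}\ \sup_{\mathcal M}\ \big(\mathbb E(\hat\theta-\theta(\mathcal M))^2\big)^{1/2},\qquad \alpha=\frac{1-2\delta}{2-2\delta},$$
where the supremum is over $\delta$-persistent models.

**Theorem 6.** *For large $N$ and every parameter,*
$$\mathrm{Risk}_N\le C(\log N)^{2J}N^{-\alpha}.$$
*This bound is attained by a linear estimator and a non-adaptive design with at most $C\log^2N$ periods. For every distributional parameter,*
$$\mathrm{Risk}_N\ge \frac{N^{-\alpha}}{C\log N}.$$

| $\delta$ | $1/10$ | $1/4$ | $1/3$ | $2/5$ |
|---|---|---|---|---|
| Contraction per period, $\rho$ | $1/9$ | $1/3$ | $1/2$ | $2/3$ |
| Minimax exponent, $\alpha$ | $4/9$ | $1/3$ | $1/4$ | $1/6$ |

The exponent falls from the parametric value $1/2$ to zero as $\delta$ rises to the identification threshold. It does not depend on the number of alternatives, the lag length, or the degree of the parameter. This is because the estimator undoes all $J$ transitions with a single contour integral, so that the loss in precision is incurred only once.

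The lower bounds do not rely on transitory shocks. Their proofs use only two distributions over rules with the same mean and different values of $\theta$. For the parameter (1), Example 1 supplies such a pair with deterministic rules.

## 5 Conclusion

We have shown that persistence of tastes can replace restrictions on the form of heterogeneity. When types change in fewer than half of all periods, menu variation reveals how consumption dependence is distributed across agents and how it evolves.

The results have two substantive requirements. First, the environment must be time homogeneous, since a calendar effect would change every type in every period. Second, menus must vary exogenously and include forced periods. Some such variation is indispensable. With a single binary menu, an agent who repeats her last choice with probability $0.9$ looks exactly like one whose exogenous taste flips with probability $0.1$. We leave open the logarithmic factors in Theorem 6 and the boundary cases of Theorem 2, such as $\gamma=\pi$.

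### 5.1 Related Literature

Our starting point is Turansick (2024), who characterizes consumption dependent random utility and shows that the data pin down a Möbius inverse rather than the representation. Chambers and Turansick (2025) study the limits of identification in the static model. Frick, Iijima, and Strzalecki (2019) obtain identification from choice over lotteries and expected utility. We use neither. Li (2022), Kashaev et al. (2023), and Chambers, Masatlioglu, and Turansick (2024) study the consumption independent model. Kashaev, Plávala, and Aguiar (2026) give a finite characterization of separable choice, which requires Bell type restrictions beyond marginality. Theorem 3 shows that within the persistent model, marginality is enough.

In econometrics, Kasahara and Shimotsu (2009), Browning and Carro (2014), and Higgins and Jochmans (2023) identify finite mixtures of permanent types. Dano, Honoré, and Weidner (2026) study dynamic multinomial logit with fixed effects. Hu and Shum (2012) allow a Markov unobserved state, under injectivity conditions that link it to observables. Torgovitsky (2019) obtains nonparametric bounds on consumption dependence. Recently, de Paula and Tamer (2026) use repeated choices to learn about stable types, and note that consumption dependence and changing types call for a separate analysis. To our knowledge, Theorem 1 is the first point identification result that allows for both with an unrestricted type space. In exchange, we need longer panels and more menu variation than these papers.

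Our model is a controlled hidden Markov model. Identification of such models is usually established for finitely many states (Allman, Matias, and Rhodes, 2009; Gassiat, Cleynen, and Robin, 2016) or for additive noise (Gassiat, Le Corff, and Lehéricy, 2020). Writing probabilities as operator products is standard; see Jaeger (2000). The threshold in Example 2 is reminiscent of aliasing (Phillips, 1973), and varying a disturbance in order to extrapolate it away resembles the method of Temme, Bravyi, and Gambetta (2017).

The proofs for Section 4 borrow from work on population recovery by Moitra and Saks (2013), Polyanskiy, Suresh, and Wu (2017), and De, O'Donnell, and Servedio (2017). From that work we take the use of analytic functions on tangent discs, and its combination with Le Cam's method. Polyanskiy, Suresh, and Wu also find a transition at $1/2$, which in their problem separates parametric from slower rates. The reduction in Lemma 1, the construction in Lemma 2, and the joint treatment of several noncommuting transitions in Lemma 3 are specific to our problem.

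## Appendix A: Operators and Counters

Kernels act on bounded measurable complex functions on $S$, with the supremum norm. Let $D^y_{x,A}$ denote multiplication by $c_s(x,A\mid y)$. The operators $P_x$, $R_x$, and $D^y_{x,A}$ have norm at most one, and $D^y_{x,\{x\}}=I$. By Definition 2,
$$p\big((x_1,A_1)\cdots(x_T,A_T)\big)=\int \big(D^{y^1}_{x_1,A_1}P_{x_1}\cdots D^{y^T}_{x_T,A_T}P_{x_T}\mathbf 1\big)(s)\,\nu(ds,dy^1),\tag{2}$$
where $y^t$ lists the $L$ choices preceding period $t$. For an operator $B$, write $\langle B\rangle=\int (B\mathbf 1)(s)\,\nu(ds,dy^1)$.

A **moment** is a parameter whose polynomial is a monomial. A moment of degree $m$ over $h$ periods equals $\langle B\rangle$, where $B$ is a product of $m$ factors $D^y_{x,A}$ and $h-1$ factors $P_x$. Since $\mathcal C^h$ is compact, moments determine the structure.

**Lemma 1.** *Fix a moment $\theta$ of degree $m\ge1$ over $h$ periods, and let $J=(L+1)m$. There are $z_1,\dots,z_J\in X$ and words $w(\mathbf k)$, $\mathbf k\in\{0,1,\dots\}^J$, of length $J+h-1+|\mathbf k|$, where $|\mathbf k|=\sum_jk_j$, with the following property. In every model, there are operators $G_0,\dots,G_J$ of norm at most one such that*
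$$p(w(\mathbf k))=\langle G_0P_{z_1}^{k_1}G_1\cdots P_{z_J}^{k_J}G_J\rangle .\tag{3}$$
*If each $P_x$ is invertible, the right side of (3) equals $\theta$ when every exponent is $-1$.*

*Proof.* Write $\theta=\langle B\rangle$ as above. Replace each factor $P_x$ of $B$ by the letter $[x]$. Replace each factor $D^y_{x,A}$ by the block
$$[y_L]^{i_L}\cdots[y_1]^{i_1}\;[y_1]\cdots[y_L]\;(x,A)\;[x]^{i_0},$$
with fresh exponents for each block. The vector $\mathbf k$ lists all these exponents in order of appearance.

The letter $(x,A)$ directly follows the choices $y$, and all other letters of the block are forced. So, whatever precedes the block, its contribution to (2) is
$$P_{y_L}^{i_L}\cdots P_{y_1}^{i_1}\,P_{y_1}\cdots P_{y_L}\,D^y_{x,A}\,P_xP_x^{i_0}.$$
This gives (3). When every exponent is $-1$, the display reduces to $D^y_{x,A}$. ∎

Our lower bounds share one construction, which applies to any arrival process. Fix a distributional parameter $\theta$ with polynomial $\psi$. Since $\psi$ is continuous and not affine, there are $c^1,c^2\in\mathcal C$, with midpoint $\bar c$, such that
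$$\Delta=\tfrac12\psi(c^1)+\tfrac12\psi(c^2)-\psi(\bar c)\ne0.$$
Let $\mu_{+1}$ be uniform on $\{c^1,c^2\}$ and let $\mu_{-1}$ be the point mass at $\bar c$. Both have mean $\bar c$.

Take a probability vector $(\beta_\ell)_{\ell\ge1}$ and real numbers $\omega_\ell$ with $|\omega_\ell|\le\beta_\ell$. We define two models, $\mathcal M_+$ and $\mathcal M_-$, with the same fixed pre-sample choices.

- In $\mathcal M_\pm$, the agent draws a sign $\sigma\in\{+1,-1\}$ and a counter $\ell\ge1$ with probability $(\beta_\ell\pm\sigma\omega_\ell)/2$.
- She then draws her rule from $\mu_\sigma$.
- Each shock lowers her counter by one. When it reaches zero, she adopts the rule $\bar c$ forever.

Let $n_k$ be the number of shocks in the first $k$ transitions. Let $\tau\ge1$ be the number of periods spent with a positive counter, so that $\tau>k$ if and only if $n_k<\ell$. Put
$$\tilde\beta_k=\sum_\ell\beta_\ell\Pr(\tau=k\mid\ell),\qquad \tilde\omega_k=\sum_\ell\omega_\ell\Pr(\tau=k\mid\ell).$$
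Under $\mathcal M_\pm$, the pair $(\sigma,\tau)$ takes the value $(\sigma,k)$ with probability $(\tilde\beta_k\pm\sigma\tilde\omega_k)/2$.

**Lemma 2.** *Let $1\le T\le\infty$.*

*(a) We have $\theta(\mathcal M_+)-\theta(\mathcal M_-)=\Delta\sum_\ell\omega_\ell$.*

*(b) Let $Z=1$ if $\min(\tau,T)=1$, and let $Z=(\sigma,\min(\tau,T))$ otherwise. Under any design, an agent's first $T$ choices can be simulated from $Z$ by a procedure that is the same in both models.*

*(c) Let $(a_j)_{j\ge0}$ be real and absolutely summable, with $a_0=1$ and $\mathbb E\,a_{n_k}=0$ for $1\le k<T$. Then there are two models that agree on all words of length at most $T$ and whose values of $\theta$ differ by $|\Delta|/(2\sum_j|a_j|)$.*

*Proof.* Part (a) is immediate from the construction.

For (b), if $Z=(\sigma,k)$, draw a rule from $\mu_\sigma$, use it for $k$ periods, and use $\bar c$ afterwards. If $Z=1$, the initial rule is used only once. Its conditional law is a mixture of $\mu_{+1}$ and $\mu_{-1}$, so its mean is $\bar c$ in both models. We can therefore use $\bar c$ throughout.

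For (c), let $\kappa=1/(2\sum_j|a_j|)$ and $\omega_\ell=\kappa(a_{\ell-1}-a_\ell)$. Then $\sum_\ell|\omega_\ell|\le1$, so a suitable $\beta$ exists. Since $\sum_{\ell>j}\omega_\ell=\kappa a_j$, we have $\sum_\ell\omega_\ell=\kappa$ and
$$\sum_\ell\omega_\ell\Pr(\tau>k\mid\ell)=\kappa\,\mathbb E\,a_{n_k}=0\qquad(1\le k<T).$$
Hence $Z$ has the same law in both models. Now apply (a) and (b). ∎

## Appendix B: Proofs from Section 3

### B.1 Proof of Theorem 1

Suppose that polynomials $f_n(\zeta)=\sum_kf_{n,k}\zeta^k$ satisfy $f_n(P_x)\to P_x^{-1}$ in norm for every $x$. By Lemma 1, every moment then satisfies
$$\theta=\lim_{n\to\infty}\sum_{\mathbf k}f_{n,k_1}\cdots f_{n,k_J}\,p(w(\mathbf k)).\tag{4}$$
If one sequence $(f_n)$ works for every model in a class, then $p$ determines all moments, and hence the structure, within that class.

For $\delta<1/2$, we have $\|I-P_x/(1-\delta)\|=\|\rho R_x\|\le\rho<1$. By the Neumann series, the polynomials
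$$f_n(\zeta)=\frac1{1-\delta}\sum_{k<n}\Big(1-\frac\zeta{1-\delta}\Big)^k$$
work for every $\delta$-persistent model. This proves the first claim.

Now let $\delta\ge1/2$, and take $c^1,c^2,\bar c$ from Appendix A. In one model, a fair coin selects $c^1$ or $c^2$ independently in each period. In the other, the rule is always $\bar c$. Give both the same fixed pre-sample choices. Both models are $\delta$-persistent, and in both the next choice follows $\bar c$ after every history. Their values of $\theta$ differ by $\Delta\neq0$. ∎

### B.2 Proof of Theorem 2

Suppose that $K_1$ does not enclose zero. For $\zeta\notin K_1$, the function $\zeta-\varphi$ has no zero on the closed unit disc. By Wiener's lemma, its reciprocal has absolutely summable Taylor coefficients. Evaluating that series at $R_x$ inverts $\zeta-P_x$. So the spectrum of $P_x$ lies in $K_1$.

Join zero to infinity by a path that avoids $K_1$. Take a closed neighborhood of $K_1$ that avoids this path, and add the bounded components of its complement. The resulting compact set omits zero and has connected complement. By Runge's theorem, there are polynomials $f_n$ that converge uniformly on it to $1/\zeta$. The holomorphic functional calculus gives $f_n(P_x)\to P_x^{-1}$ in every $\varphi$-model. Identification follows from (4).

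Suppose instead that $K_r$ encloses zero for some $r<1$. By the maximum principle, every polynomial $f$ satisfies
$$|f(0)|\le\max_{|\xi|\le r}|f(\varphi(\xi))|.$$
By the Hahn–Banach and Riesz theorems, there is a complex measure $\chi$ on $\{|\xi|\le r\}$, of total variation at most one, with $\int f(\varphi)\,d\chi=f(0)$ for every polynomial $f$. Let $a_j=\operatorname{Re}\int\xi^j\,d\chi$. Then $a_0=1$ and $|a_j|\le r^j$. Since $n_k$ has generating function $\varphi^k$,
$$\mathbb E\,a_{n_k}=\operatorname{Re}\int\varphi^k\,d\chi=0\qquad(k\ge1).$$
Lemma 2(c) with $T=\infty$ completes the proof. ∎

### B.3 Proof of Theorem 3

Statement 4 implies statement 1 by (2), since $\sum_{x\in A}D_{x,A}=I$. Statement 2 is the special case of statement 1 in which the menus are singletons.

Assume statement 2. In a given moment, change the path $\mathbf x$, or change the lags $y$ in any factor $D^y_{x,A}$. This alters only forced letters of the words $w(\mathbf k)$. By (4), the moment is unchanged. It follows that $\Pi_{\mathbf x}$ depends only on the length of $\mathbf x$. It also follows that the three moments in the expansion of
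$$\mathbb E\big[(c_{s_t}(x,A\mid y)-c_{s_t}(x,A\mid y'))^2\big]$$
are equal, so this expectation is zero for every $t$ and along every path. This is statement 3.

Assume statement 3. Fix $y^*\in X^L$ and $z\in X$, and let $c^*_s=c_s(\cdot,\cdot\mid y^*)$. By (2), $p((x_1,A_1)\cdots(x_T,A_T))$ is the expectation of $\prod_tc_{s_t}(x_t,A_t\mid y^t)$ when $x_1,\dots,x_{T-1}$ are forced. Almost surely, this product equals $\prod_tc^*_{s_t}(x_t,A_t)$. Its expectation does not change if $z$ is forced in every period instead. So $p$ is generated by the rules $c^*_s$ and the single kernel $P_z$. This is statement 4. ∎

### B.4 Proof of Theorem 4

We use two known results. Let $V$ be the affine space of vectors $(q(x,A))_{x\in A}$ that satisfy $\sum_{x\in A}\sum_{A'\supseteq A}q(x,A')=1$ for every menu $A$. Let $Q$ be the set of non-negative vectors in $V$.

- **Falmagne (1978).** The map defined by $c(x,A)=\sum_{A'\supseteq A}q(x,A')$ is a bijection from $Q$ onto $\mathcal R$.
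- **Handelman (1988).** Let a compact polytope with nonempty interior be defined by affine inequalities $g_i\ge0$. Every polynomial that is strictly positive on it is a non-negative linear combination of products of the $g_i$.

The polytope $Q$ has nonempty interior in $V$, because the uniform distribution over linear orders makes every coordinate positive.

*Necessity.* In a model with $L=0$, equation (2) sends $(x,A)$ to $D_{x,A}P_x$ and $r_x$ to $R_x$. This gives boundedness. The Neumann series sends $b_{x,A}$ to multiplication by the coordinate $q_s(x,A)$ of the point of $Q$ that corresponds to $c_s$. These multiplication operators are non-negative, commute, and satisfy the equations that define $V$. This gives Axioms 3–5.

*Sufficiency.* Definition 1 gives $p(wr_x)=p(w)$ for every word $w$. By absolute convergence, $p(ur_x)=p(u)$ for every probe $u$.

Fix $\mathbf x=(x_1,\dots,x_k)$, and consider polynomials in $k+1$ copies $q^0,\dots,q^k$ of the variables $q(x,A)$. Define a linear functional $\Lambda_{\mathbf x}$ on them by assigning to each monomial the value
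$$p(u_0\,r_{x_1}u_1\cdots r_{x_k}u_k),$$
where $u_i$ contains one factor $b_{x,A}$ for each factor $q^i(x,A)$ of the monomial. By exchangeability, this is well defined. By adding up, it vanishes on the ideal generated by the equations of $V^{k+1}$, so it is a functional on polynomial functions on $V^{k+1}$. It is non-negative on monomials, and $\Lambda_{\mathbf x}(1)=1$.

By Handelman's theorem, $\Lambda_{\mathbf x}$ is non-negative on polynomials that are strictly positive on $Q^{k+1}$. Hence $|\Lambda_{\mathbf x}(f)|\le\max_{Q^{k+1}}|f|$. By the Stone–Weierstrass and Riesz theorems, $\Lambda_{\mathbf x}$ is integration against a unique probability measure $\mu_{\mathbf x}$ on $Q^{k+1}$. Since $p(ur_x)=p(u)$, the marginal of $\mu_{(\mathbf x,x)}$ on its first $k+1$ coordinates is $\mu_{\mathbf x}$.

We now build the model. A type is a tuple $(\mathbf x,q^0,\dots,q^k)$, and its rule is the element of $\mathcal R$ that corresponds to $q^k$. The initial law is $\mu_\emptyset$. The kernel $R_x$ appends $x$ to $\mathbf x$ and draws $q^{k+1}$ from a regular conditional distribution of $\mu_{(\mathbf x,x)}$ given $(q^0,\dots,q^k)$. Let $P_x=(1-\delta)I+\delta R_x$. By construction, the rule generated by this model agrees with $p$ on every probe.

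Finally, the series defining $b_{x,A}$ telescopes when multiplied by $(1-\delta)+\delta r_x$. So for any rule that satisfies boundedness, we may substitute
$$(x,A)=\sum_{A'\supseteq A}b_{x,A'}\big((1-\delta)+\delta r_x\big)$$
inside any product. Every word is thus a finite linear combination of probes, and the two rules agree on all words. The last claim of the theorem follows from Theorem 3. ∎

## Appendix C: Proofs from Section 4

For the upper bounds, it is enough to treat a single moment, since we can split the sample among the finitely many moments in a parameter. Let $\eta_0=\min\{\delta,(1-2\delta)/2\}$. For $0<\eta\le\eta_0$, let $\Gamma_\eta$ be the circle $|\zeta-(1-\delta)|=\delta+\eta$.

**Lemma 3.** *Let $\theta$, $J$, and $w(\mathbf k)$ be as in Lemma 1. Let $f(\zeta)=\sum_{i\le M}f_i\zeta^i$ be a real polynomial with $f(0)=1$ and $M\ge J$. Define*
$$\theta_f=(-1)^J\sum_{|\mathbf k|\le M-J}f_{|\mathbf k|+J}\;p(w(\mathbf k)).$$
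*In every $\delta$-persistent model,*
$$|\theta-\theta_f|\le\frac{\eta^{-J}}{1-2\delta}\max_{\Gamma_\eta}|f|.$$

*Proof.* For $|\zeta-(1-\delta)|>\delta$, the operator $\zeta-P_x=(\zeta-1+\delta)I-\delta R_x$ is invertible. Its inverse has norm at most $(|\zeta-1+\delta|-\delta)^{-1}$. So
$$H(\zeta)=\big\langle G_0(\zeta-P_{z_1})^{-1}G_1\cdots(\zeta-P_{z_J})^{-1}G_J\big\rangle$$
is analytic in this region, and $|H|\le\eta^{-J}$ on $\Gamma_\eta$. The region contains zero, and Lemma 1 gives $H(0)=(-1)^J\theta$. For $|\zeta|>1$, expanding each inverse gives
$$H(\zeta)=\sum_{\mathbf k}p(w(\mathbf k))\,\zeta^{-|\mathbf k|-J}.$$
Zero lies outside $\Gamma_\eta$, and both lie inside the circle $|\zeta|=2$. By the residue theorem,
$$(-1)^J\theta_f=\frac1{2\pi i}\oint_{|\zeta|=2}\frac{H(\zeta)f(\zeta)}\zeta\,d\zeta=H(0)+\frac1{2\pi i}\oint_{\Gamma_\eta}\frac{H(\zeta)f(\zeta)}\zeta\,d\zeta .$$
The circle $\Gamma_\eta$ has radius at most $1/2$, and $|\zeta|\ge(1-2\delta)/2$ on it. The bound follows. ∎

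### C.1 Proof of Theorem 5

For the upper bound, we may assume that $M=T-h+1$ is at least $J$, since moments are bounded. Apply Lemma 3 with $f(\zeta)=(1-\zeta/(1-\delta))^M$ and $\eta=\eta_0/M$. On $\Gamma_\eta$,
$$|f|=\rho^M(1+\eta/\delta)^M\le3\rho^M.$$
The number $\theta_f$ involves only words of length at most $T$. So in any two models that agree on those words, $\theta$ is within $CT^J\rho^T$ of the same number.

For the lower bound, let $a_j=(-1/\rho)^j$ for $j<T$ and $a_j=0$ otherwise. Since $n_k$ is binomial, for $1\le k<T$ we have
$$\mathbb E\,a_{n_k}=(1-\delta-\delta/\rho)^k=0.$$
Moreover, $\sum_j|a_j|\le\rho^{-(T-1)}/(1-\rho)$. Lemma 2(c) gives $W_T\ge|\Delta|(1-\rho)\rho^{T-1}/2$. ∎

### C.2 Proof of Theorem 6: Upper Bound

We use an elementary fact. For $0<d\le1$, the disc $|\xi-(1-d)|\le d$, without the point $1$, is the set where
$$\operatorname{Re}\frac{1+\xi}{1-\xi}\ge\frac{1-d}{d}.\tag{5}$$

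Let $\lambda=(\rho/2)\log N$, and take $N$ large enough that $\lambda\ge1$. Put $\eta=\eta_0/\lambda$ and $r=1/(1+2\eta)$. Define
$$F(\zeta)=\exp\Big(\lambda-\lambda\frac{1+r\zeta}{1-r\zeta}\Big).$$
Then $F(0)=1$, and $|F|\le e^\lambda$ on $|\zeta|<1/r$. So the Taylor coefficients of $F$ satisfy $|f_i|\le e^\lambda r^i$.

If $\zeta\in\Gamma_\eta$, then $r\zeta$ lies in the disc of (5) with $d=(\delta+2\eta)/(1+2\eta)$. For this $d$,
$$\frac{1-d}d=\frac{1-\delta}{\delta+2\eta}\ge\frac1\rho\Big(1-\frac2\lambda\Big).$$
Hence $|F|\le e^{2/\rho}e^{\lambda-\lambda/\rho}$ on $\Gamma_\eta$.

Let $f$ be the Taylor polynomial of $F$ of degree $M=\lceil2\lambda/(\rho\eta)\rceil$, and note that $J\le M\le C\lambda^2$ for large $N$. On $\Gamma_\eta$, we have $r|\zeta|\le(1+\eta)/(1+2\eta)\le e^{-\eta/2}$. Therefore
$$|F-f|\le e^\lambda\sum_{i>M}e^{-i\eta/2}\le\frac2\eta\,e^{\lambda-\lambda/\rho}.$$
Lemma 3 now gives $|\theta-\theta_f|\le C\lambda^{J+1}e^{\lambda-\lambda/\rho}$.

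For each agent, draw $\mathbf k$ uniformly from the $\binom MJ$ vectors with $|\mathbf k|\le M-J$, and assign her the menus of $w(\mathbf k)$. This takes at most $M+h-1$ periods. Record
$$Y=(-1)^J\binom MJ f_{|\mathbf k|+J}\cdot\mathbf 1\{\text{her choices are those of }w(\mathbf k)\}.$$
Then $\mathbb EY=\theta_f$ and $|Y|\le M^Je^\lambda$. The sample mean of $Y$ has root mean squared error at most
$$C\lambda^{J+1}e^{\lambda-\lambda/\rho}+C\lambda^{2J}e^\lambda N^{-1/2}.$$
Both $e^{\lambda-\lambda/\rho}$ and $e^\lambda N^{-1/2}$ equal $N^{-(1-\rho)/2}=N^{-\alpha}$. ∎

### C.3 Proof of Theorem 6: Lower Bound

We choose the weights in Lemma 2 so that $\sum_\ell\omega_\ell$ is large while $\tilde\omega_k$ is small for $k\ge2$. Let
$$\lambda=\frac{\log N}{2(1-\delta)},\qquad \kappa=\frac{\varepsilon}{\lambda}\,e^{-\lambda(1-2\delta)}=\frac\varepsilon\lambda N^{-\alpha},$$
where $\lambda\ge1$ and $\varepsilon>0$ is a small constant. On the open unit disc, define
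$$E(\xi)=(1-\delta)^2(1-\xi)^2\exp\Big(\lambda(1-2\delta)-\lambda\frac{1+\xi}{1-\xi}\Big),\qquad \Omega(\xi)=\kappa\,\frac{\xi\,(1-E(\xi))}{\delta+(1-\delta)\xi}.$$
Since $E(-\rho)=1$, the singularity of $\Omega$ at $-\rho$ is removable. Write $\Omega(\xi)=\sum_{\ell\ge1}\omega_\ell\xi^\ell$. The coefficients are real.

*Step 1: the weights are admissible.* Differentiating the exponential produces a factor $2\lambda/(1-\xi)^2$, whose denominator is canceled by $(1-\xi)^2$. So $|E|$ and $|E'|$ are at most $C\lambda e^{\lambda(1-2\delta)}$. For $|\xi|\ge(1+\rho)/2$, the denominator of $\Omega$ is bounded away from zero, and hence $|\Omega'|\le C\varepsilon$.

Parseval's identity gives $\sum_\ell\ell^2\omega_\ell^2\le C\varepsilon^2$. By the Cauchy–Schwarz inequality, $\sum_\ell|\omega_\ell|\le1/2$ for small $\varepsilon$. Letting $\xi\uparrow1$ gives $\sum_\ell\omega_\ell=\kappa$.

Set $\beta_\ell=|\omega_\ell|+a/\ell^2$, with $a\ge1/4$ chosen so that $\beta$ sums to one. By Lemma 2(a), the values of $\theta$ in the two models differ by $|\Delta|\kappa$.

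*Step 2: the observable difference is small.* Given $\ell$, the generating function of $\tau$ is $g(z)^\ell$, where
$$g(z)=\frac{\delta z}{1-(1-\delta)z}.$$
Direct calculation gives
$$\frac{g}{\delta+(1-\delta)g}=z,\qquad 1-g=\frac{1-z}{1-(1-\delta)z},\qquad\frac{1+g}{1-g}=1-2\delta+\frac{2\delta}{1-z}.$$
Therefore, for $|z|<1$,
$$\sum_k\tilde\omega_kz^k=\Omega(g(z))=\kappa z-\kappa(1-\delta)^2\,\frac{z(1-z)^2}{(1-(1-\delta)z)^2}\exp\Big(-\frac{2\lambda\delta}{1-z}\Big).$$
On the unit disc, $\operatorname{Re}\frac1{1-z}\ge\frac12$ and $|1-(1-\delta)z|\ge\delta$. So the derivative of the last term is bounded by $C\kappa\lambda e^{-\lambda\delta}$, which equals $C\varepsilon N^{-1/2}$. By Parseval's identity,
$$\sum_{k\ge2}k^2\tilde\omega_k^2\le C\varepsilon^2/N.$$

*Step 3: the models are hard to tell apart.* We have $\sum_\ell\Pr(\tau=k\mid\ell)=\delta$, and only counters $\ell\le k$ contribute. Hence $\tilde\beta_k\ge\delta/(4k^2)$.

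Consider the variable $Z$ of Lemma 2(b), with $T=\infty$. The event $Z=1$ has the same probability in both models. Using $(\sqrt s-\sqrt t)^2\le(s-t)^2/(s+t)$, the squared Hellinger distance between the two laws of $Z$ is at most
$$2\sum_{k\ge2}\frac{\tilde\omega_k^2}{\tilde\beta_k}\le\frac{C\varepsilon^2}{N}.$$
Squared Hellinger distance is subadditive over independent draws. So for small $\varepsilon$, the two laws of $N$ independent copies of $Z$ are within total variation distance $1/2$.

By Lemma 2(b), the data from any design can be simulated from these copies, so the same bound holds for the data. Le Cam's two-point inequality then shows that every estimator has mean squared error at least $\Delta^2\kappa^2/16$ in one of the two models. Since $\kappa=\varepsilon N^{-\alpha}/\lambda$, this is the claimed bound. ∎
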